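\documentclass[doublecol]{epl2}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Brane-World Sun from Minimal Geometric Deformation:
an Exact Sum Rule and a Double Pulsar Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Brane-World Sun: an Exact Sum Rule and a Double Pulsar Bound}
\shortauthor{}
\institute{}

\abstract{The exterior of a brane-world star built by Minimal Geometric
Deformation differs from the Schwarzschild metric by one parameter $\beta$.
We determine $\beta$ exactly for an arbitrary perfect fluid interior.
The result is a sum of non-negative terms, and it gives upper and lower bounds
with optimal constants, valid at any compactness and brane tension $\sigma$ for
every equation of state with $0\le p\le\rho$.
These bounds allow a measurement on one star to constrain all others.
The published Shapiro delay of the Double Pulsar, with a companion radius of at
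most $14\,$km, then gives $\sigma>5\times10^{10}\,{\rm MeV}^4$ and, for the Sun,
$0<\beta<3\times10^{-20}$ (95\% limits).
This improves the existing limits on the model by four and nine orders of
magnitude, respectively.}

\begin{document}
\maketitle

\section{Introduction}
In brane-world (BW) models~\cite{RS,MK}, matter is confined to a hypersurface
of tension $\sigma>0$ in a 5D bulk.
The gravitational equations induced on the brane~\cite{SMS} do not close,
because they involve the bulk Weyl tensor.
For static stars, Ovalle's minimal geometric deformation (MGD)~\cite{Ovalle}
closes them by keeping the matter and the temporal metric component of a
solution of General Relativity (GR), and deforming only the radial component.
The size of the deformation at the stellar surface is denoted by $\beta$.
Casadio, Ovalle and da Rocha~\cite{COR} applied the classical tests of GR to
this geometry and reported, for the Sun,
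\be
\beta\lesssim(2.80\pm3.45)\times10^{-11}\ ,
\label{old}
\ee
together with $\sigma\ge5.19\times10^6\,{\rm MeV}^4$.
As far as we know these remain the reference limits on the model, and they
have been used in later work on lensing and holography~\cite{lens,Meert}.
\par
Here we prove that every MGD star of mass $M$ and radius $R$, with density
and pressure such that $0\le p\le\rho$, obeys\footnote{We set $G=c=1$, and
also $\hbar=1$ when quoting densities in
${\rm MeV}^4\simeq2.32\times10^5\,{\rm g/cm^3}$.}
\be
\frac{3\,M^2}{4\pi R^3}\le\sigma\,\ell\le M\,\max(\rho+3p)\ ,
\label{main}
\ee
where $\ell\simeq\beta R$ is the length defined in Eq.~\eqref{ell} below.
Observable effects are governed by $\ell/M$, and therefore by the density of
the star.
We shall apply the lower bound to a neutron star, in order to constrain
$\sigma$, and then the upper bound to the Sun.
The outcome lowers the limit~\eqref{old} by a factor of $10^9$.
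Along the way we shall correct the sign of $\beta$ and its effect on the
classical tests.

\section{Minimal Geometric Deformation}
For a perfect fluid on a brane with no cosmological constant, the effective
Einstein equations have two sources~\cite{SMS,GM}.
One is a fluid with density and pressure
\be
\tilde\rho=\rho+\frac{\rho^2}{2\sigma}\ ,
\qquad
\tilde p=p+\frac{\rho\,(\rho+2p)}{2\sigma}\ ,
\label{eff}
\ee
and the other is the traceless projection ${\cal E}_{\mu\nu}$ of the bulk Weyl
tensor.
The brane matter is separately conserved.
Since ${\cal E}_{\mu\nu}$ is otherwise undetermined on the brane, the whole
system amounts to matter conservation and the trace equation
\be
{\cal R}=8\pi\left[\rho-3p-\frac{\rho\,(\rho+3p)}{\sigma}\right] ,
\label{trace}
\ee
where ${\cal R}$ is the scalar curvature.
The traceless equations then define ${\cal E}_{\mu\nu}$, whose divergence
constraint follows from the Bianchi identity.
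For the metric
\be
ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2d\Omega^2\ ,
\label{metric}
\ee
one has $r^2\,{\cal R}=2-{\cal D}[e^{-\lambda}]$, where $y\equiv r\,\nu'/2$ and
\be
{\cal D}[F]=(2+y)\,r\,F'+2\,(1+y+y^2+r\,y')\,F\ .
\label{D}
\ee
\par
The MGD starts from a GR star, the seed, which satisfies
\be
\begin{gathered}
m'=4\pi r^2\rho\ ,\qquad \mu\equiv1-\frac{2m}{r}\ ,\\
\mu\,y=\frac{m}{r}+4\pi r^2p\ ,\qquad r\,p'=-(\rho+p)\,y\ .
\end{gathered}
\label{TOV}
\ee
We assume that $\rho\ge0$ is bounded and piecewise continuous, that $p\ge0$ is
continuous with $p(R)=0$, and that $m(0)=0$, $\mu>0$ and
$M_0\equiv m(R)>0$.
No equation of state is specified, and $\rho$ need not be monotonic.
One now keeps $\rho$, $p$ and $\nu$, so that matter is still conserved, and
sets $e^{-\lambda}=\mu+f$.
Since ${\cal D}$ is linear, Eq.~\eqref{trace} becomes
\be
{\cal D}[f]=\frac{8\pi r^2}{\sigma}\,\rho\,(\rho+3p)\ ,
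\label{feq}
\ee
with no expansion in $\sigma^{-1}$.
\par
For $r>R$ the seed is the Schwarzschild metric, and Eq.~\eqref{feq} gives
\be
e^{\nu}=1-\frac{2M}{r}\ ,
\qquad
e^{-\lambda}=e^{\nu}\left(1+\frac{\ell}{r-3M/2}\right) ,
\label{ext}
\ee
with constants $M$ and $\ell$.
The parameter of Ref.~\cite{COR} is $\beta=f(R^+)$, that is
\be
\ell=\beta\,b\ ,\qquad b=R\,\frac{R-3M/2}{R-2M}>R\ .
\label{ell}
\ee
\par
The metric~\eqref{ext} was found by Germani and Maartens~\cite{GM}, who matched
it to a uniform star without interior Weyl stresses, and by Casadio, Fabbri and
Mazzacurati~\cite{CFM}.
It is also known that the trace equation can be solved by
quadratures~\cite{VW,Ovalle}, and particular MGD interiors have been matched to
Weyl exteriors~\cite{OLPS,COR}.
Our task is to control the quadrature for all seeds at once.

\section{BW star}
We first match the two regions.
On $r=R$, continuity of the induced metric makes $\nu$ continuous.
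The extrinsic curvature has components
\be
K^\theta_{\ \theta}=\frac{e^{-\lambda/2}}{r}\ ,
\qquad
K^t_{\ t}=\frac{e^{-\lambda/2}\,y}{r}\ ,
\ee
so $e^{-\lambda}$ and $y$ must be continuous too.
Since $p(R)=0$, Eq.~\eqref{TOV} gives $y(R^-)=M_0/(R-2M_0)$, whereas
$y(R^+)=M/(R-2M)$.
Hence
\be
M=M_0\ ,\qquad \beta=f(R^-)\ .
\label{match}
\ee
In particular, the relation between $M$ and $R$ is exactly that of GR.
Ref.~\cite{COR} found opposite signs for $\beta$ and $f(R^-)$ from the
continuity of $G^r_{\ r}$.
That condition, however, reads
\be
8\pi\,p(R)+\frac{1+2\,y(R^-)}{R^2}\,f(R^-)=\frac{\beta}{R\,(R-2M)}\ ,
\ee
which agrees with Eq.~\eqref{match}.
\par
To integrate Eq.~\eqref{feq}, let
\be
h=\frac{e^{\nu/2}}{\sqrt\mu}\ ,\qquad q=h\,(m+4\pi r^3p)\ ,
\label{q}
\ee
so that $h(R)=1$, $q(0)=0$ and $q(R)=M$.
The function $q$ is the Tolman mass of the seed~\cite{Tolman}.
Eqs.~\eqref{TOV} imply
\be
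\frac{h'}{h}=\frac{4\pi r\,(\rho+p)}{\mu}\ ,
\qquad
q'=4\pi r^2\,h\,(\rho+3p)\ .
\label{hq}
\ee
Differentiating $y=q\,h\,e^{-\nu}/r$, we then find
\be
r\,y'+y+2y^2=\frac{4\pi r^2}{\mu}\left[\rho+3p+y\,(\rho+p)\right] .
\label{yeq}
\ee
Now define
\be
W(r)=\exp\left[-\int_r^R\frac{x\,y'+y+2y^2}{x\,(2+y)}\,dx\right] .
\label{W}
\ee
By Eq.~\eqref{yeq} the integrand is bounded and non-negative, so
$0<W(0)\le W\le1$.
The product rule gives
\be
\left[r\,(2+y)\,W f\right]'=W\,{\cal D}[f]\ .
\ee
Non-zero solutions of the homogeneous equation thus diverge as $1/r$ at the
centre, and the only regular solution of Eq.~\eqref{feq} is
\be
f=\frac{8\pi}{\sigma\,r\,(2+y)\,W}\int_0^r x^2\rho\,(\rho+3p)\,W\,dx\ .
\label{f}
\ee
It is non-negative and $O(r^2)$ at the centre.
Therefore $e^{-\lambda}\ge\mu>0$, and every seed produces exactly one MGD star
for each $\sigma>0$.
At the surface $W=1$ and $R\,(2+y)=2\,b$, so Eqs.~\eqref{ell}
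and~\eqref{match} yield
\be
\sigma\,\ell=\int_0^R(\rho+3p)\,W\,m'\,dr\ .
\label{charge}
\ee
This shows that $\beta$ is strictly positive.
Since $W\le1$, it also proves the upper bound in Eq.~\eqref{main}.
\par
The lower bound needs more care, because the weight $W$ works against it.
We use Eq.~\eqref{hq} to change the measure from $m$ to $q$,
\be
\sigma\,\ell=\int_0^R\rho\,Z\,q'\,dr\ ,\qquad Z\equiv\frac{W}{h}\ .
\label{chargeq}
\ee
In $Z'/Z=W'/W-h'/h$, the terms $y\,(\rho+p)$ cancel by Eqs.~\eqref{hq}
and~\eqref{yeq}, leaving $4\pi r\,(p-\rho)/[\mu\,(2+y)]$.
Thus
\be
Z(r)=\exp\int_r^R\frac{4\pi x^2\,(\rho-p)}{2x-3m+4\pi x^3p}\,dx\ ,
\label{Z}
\ee
and $Z\ge1$ whenever the dominant energy condition $p\le\rho$ holds.
Next, let $\bar\rho(r)=3m/(4\pi r^3)$ be the mean density inside the radius
$r$.
Then $q=(4\pi/3)\,r^3h\,(\bar\rho+3p)$, and
\be
\bar\rho\,'=\frac{3}{r}\,(\rho-\bar\rho)\ ,
\qquad
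q'-\frac{3q}{r}=4\pi r^2h\,(\rho-\bar\rho)\ .
\label{buch}
\ee
The second relation is the one behind Buchdahl's theorem~\cite{Buchdahl}.
Together they produce a perfect square,
\be
\begin{split}
\rho\,q'-(\bar\rho\,q)'
&=(\rho-\bar\rho)\left(q'-\frac{3q}{r}\right)\\
&=4\pi r^2h\,(\rho-\bar\rho)^2\ .
\end{split}
\ee
Integrating over the star and inserting the result in Eq.~\eqref{chargeq}, we
arrive at the exact sum rule
\be
\begin{split}
\sigma\,\ell={}&\frac{3M^2}{4\pi R^3}
+4\pi\int_0^R r^2h\,(\rho-\bar\rho)^2\,dr\\
&+\int_0^R\rho\,(Z-1)\,q'\,dr\ .
\end{split}
\label{sum}
\ee
Both integrals are non-negative for $0\le p\le\rho$, which completes the proof
of Eq.~\eqref{main}.
\par
Neither constant in Eq.~\eqref{main} can be improved.
Take a uniform seed with $p\le\rho$ and compactness ${\cal C}=M/R$, and let
$\xi=r/R$.
Eq.~\eqref{buch} gives $q=M\xi^3$, and dropping $p$ in Eq.~\eqref{Z} gives
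$Z^2\le(2-3\,{\cal C}\xi^2)/(2-3\,{\cal C})$.
The average of $\xi^2$ with the measure $dq/M$ is $3/5$, so Eq.~\eqref{chargeq}
and the Cauchy--Schwarz inequality imply
\be
1\le\frac{4\pi R^3\,\sigma\,\ell}{3M^2}
\le\left(\frac{2-9\,{\cal C}/5}{2-3\,{\cal C}}\right)^{1/2} .
\label{sharp}
\ee
For ${\cal C}\to0$ one also has $p/\rho\to0$, and both sides of
Eq.~\eqref{main} are saturated.
At ${\cal C}\simeq0.13$, the value needed below, the uniform star still lies
within 5\% of the lower bound.
\par
The closed-form interior used in Ref.~\cite{COR} provides a check.
It has the fixed compactness ${\cal C}\simeq0.3165$ and
$f(R^-)\simeq0.495/(8\pi\sigma R^2)$,\footnote{The deformation in
Ref.~\cite{COR} must be divided by $8\pi$ to conform to the
normalisation~\eqref{eff} of $\sigma$. Our final bound on $\beta$ does not
depend on this normalisation.} so that $\sigma\ell$ is $1.18$ times our lower
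bound.
This compactness also explains why the estimate $|\beta|\sim1/(\sigma R^2)$,
obtained there from that interior, cannot be used for the Sun.
Eq.~\eqref{main} shows that it lacks a factor of order ${\cal C}^2$, up to the
central concentration of the star, and ${\cal C}_\odot\simeq2.12\times10^{-6}$.
\par
For the applications it is convenient to write Eq.~\eqref{main} as
\be
\frac{\bar\rho(R)}{2\sigma}\le\epsilon\le\frac{\rho_*}{2\sigma}\ ,
\qquad
\epsilon\equiv\frac{\ell}{2M}\ ,
\label{eps}
\ee
where $\rho_*=\max(\rho+3p)$.
Eq.~\eqref{ell} gives $\beta<2\,{\cal C}\,\epsilon$, with equality up to
relative terms of order ${\cal C}$.

\section{Solar System Classical Tests}
We work to first order in $M/r$ and $\ell/r$.
The results are those of the post-Newtonian formalism with both Eddington
parameters equal to $1-\epsilon$, as expected for the
metric~\eqref{ext}~\cite{CFM,BDHL}.
We give the short derivations because they differ from those of
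Ref.~\cite{COR}.

\subsection{Perihelion Precession}
Equatorial geodesics of energy $E$ and angular momentum $L$ obey
\be
\left(\frac{dr}{d\phi}\right)^2
=e^{-\lambda}\,\frac{r^4}{L^2}\left(E^2e^{-\nu}-\kappa-\frac{L^2}{r^2}\right) ,
\ee
with $\kappa=1$ for particles and $\kappa=0$ for light.
Only the factor $e^{-\lambda}$ contains $\ell$.
The turning points are therefore those of the Schwarzschild orbit with the same
$E$ and $L$, whose angle $\phi_S$ is related to $\phi$ by
\be
\frac{d\phi}{d\phi_S}=\left(1+\frac{\ell}{r-3M/2}\right)^{-1/2}
\simeq1-\frac{\ell}{2r}\ .
\label{angle}
\ee
Integrating along $r=a\,(1-e^2)/(1+e\cos\phi_S)$ gives the advance per
revolution
\be
\delta\phi=\frac{\pi\,(6M-\ell)}{a\,(1-e^2)}
=\delta\phi_{\rm GR}\left(1-\frac{\epsilon}{3}\right) .
\label{peri}
\ee
For Mercury the correction is $-0.039\,\beta$, in place of the
$-673.94\,\beta$ of Ref.~\cite{COR}.
The residual $0.13\pm0.21$ arcsec/century adopted there then gives only
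$\beta=(-3.9\pm6.2)\times10^{-8}$, rather than Eq.~\eqref{old}.
The modern uncertainty of $0.0015$ arcsec/century~\cite{Park} corresponds to
$\epsilon\sim10^{-4}$.

\subsection{Light Deflection}
For a ray with closest approach $R_0$, we integrate Eq.~\eqref{angle} along
$r=R_0/\cos\phi_S$ and obtain
\be
\delta\phi=\frac{4M-\ell}{R_0}
=\frac{4M}{R_0}\left(1-\frac{\epsilon}{2}\right) .
\ee
Radio interferometry~\cite{VLBI} then gives
$\epsilon_\odot=(0.8\pm1.2)\times10^{-4}$.

\subsection{Radar Echo Delay}
With $r=\tilde r+M-\ell/2$, the metric~\eqref{ext} takes the isotropic form
\be
ds^2\simeq\left(1-\frac{2M}{\tilde r}\right)dt^2
-\left(1+\frac{2M-\ell}{\tilde r}\right)d{\bf x}^2\ .
\ee
Light thus sees the refractive index $1+(2M-\ell/2)/\tilde r$.
Between two points at distances $d_1$ and $d_2$ from the star, and $d_{12}$ from
each other, the one-way delay is
\be
\delta T=2\,r_{\rm S}\ln\frac{d_1+d_2+d_{12}}{d_1+d_2-d_{12}}\ ,
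\quad
r_{\rm S}=M\left(1-\frac{\epsilon}{2}\right) .
\label{shapiro}
\ee
The Cassini measurement~\cite{Cassini}, already applied to this metric in
Ref.~\cite{BDHL}, gives $\epsilon_\odot=(-2.1\pm2.3)\times10^{-5}$.
\par
Throughout, we turn a measurement $\hat\epsilon\pm\Delta$ into a 95\% upper
limit $\epsilon_{95}$ by using a Gaussian likelihood and a flat prior on
$\epsilon\ge0$.
If $Q$ is the upper tail probability of the standard normal distribution, this
means
\be
Q\!\left(\frac{\epsilon_{95}-\hat\epsilon}{\Delta}\right)
=0.05\;Q\!\left(-\frac{\hat\epsilon}{\Delta}\right) .
\label{limit}
\ee
Cassini then yields $\epsilon_\odot<3.3\times10^{-5}$, or
$\beta\lesssim1.4\times10^{-10}$.
\par
The central density of the Sun is about $153\,{\rm g/cm^3}$~\cite{BPB} and its
pressure is negligible in comparison, so
\be
\rho_{*\odot}<160\ {\rm g/cm^3}\ .
\label{sun}
\ee
By Eq.~\eqref{eps}, an MGD Sun respects the Cassini limit for every
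$\sigma>11\,{\rm MeV}^4$.
The three classical tests thus say very little about the tension, and a denser
source is needed.

\section{Double Pulsar}
In the system PSR~J0737--3039A/B, the pulses of A pass within about $10^4\,$km
of the neutron star B once per orbit.
Timing measures the range $r_{\rm S}$ of the resulting delay~\eqref{shapiro}.
Comparing it with an independent value of $M_B$ is a standard test of the
spatial metric around B~\cite{DT,KW,K21}, which in our case measures
$\epsilon_B$.
\par
Pulsar B rotates slowly, with a period of $2.8\,$s, and its tidal distortion is
of order $10^{-14}$ or less.
We therefore model it, like the Sun, as a static MGD star in its rest frame,
and add the weak fields of the two stars at leading order.
The masses usually quoted for this system cannot be used, since they rely on
the periastron advance, and the MGD does not specify the post-Newtonian
two-body dynamics.
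We instead obtain $M_B$ in two ways that involve only the leading term of
$g_{tt}$, which does not contain $\ell$.
\par
The orbital period, eccentricity, sine of the inclination and projected
semi-major axis of A are~\cite{Hu}
\be
\begin{aligned}
P_b&=0.10225156\ {\rm d}\ , & e&=0.087777\ ,\\
s&=0.999937\ , & x_A&=1.415028\ {\rm s}\ ,
\end{aligned}
\ee
with errors that are negligible here.
The projected semi-major axis of B~\cite{K06}, the amplitude of the Einstein
delay~\cite{K21} and the Shapiro range~\cite{Hu} are
\be
\begin{gathered}
x_B=1.5161(16)\ {\rm s}\ ,\qquad
\gamma_E=0.384045(94)\ {\rm ms}\ ,\\
r_{\rm S}=6.163(16)\ \mu{\rm s}\ .
\end{gathered}
\ee
The fit for $r_{\rm S}$ includes the next-to-leading propagation effects with a
free amplitude.
Kinematics alone gives $n=2\pi/P_b=7.11207\times10^{-4}\,{\rm s}^{-1}$,
$a_A=x_A/s=1.41512\,$s and $a=(x_A+x_B)/s=2.9313(16)\,$s.
\par
Suppose first that A falls freely in the field of B.
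At separation $d$, its acceleration along the Keplerian ellipse is
$n^2a_A\,a^2/d^2$.
Equating this to $M_B/d^2$ gives
\be
M_B=n^2a_A\,a^2=6.1505(67)\ \mu{\rm s}\ .
\label{M1}
\ee
Alternatively, suppose that the rotation of A measures proper time,
$d\tau/dt\simeq1-M_B/d-v_A^2/2$.
On the observed ellipse $v_A^2=n^2a_A^2\,(2a/d-1)$ and
$\int dt/d=(n\,t+e\sin u)/(n\,a)$, where $u$ is the eccentric anomaly.
The periodic part of $t-\tau$ is then $\gamma_E\sin u$, with
$\gamma_E=(e/n)\,(M_B/a+n^2a_A^2)$, so that
\be
M_B=a\left(\frac{n\,\gamma_E}{e}-n^2a_A^2\right)=6.1522(40)\ \mu{\rm s}\ .
\label{M2}
\ee
Relative post-Newtonian corrections to both expressions scale as
$n^2a^2\simeq4\times10^{-6}$, far below the errors.
The two values agree, and correspond to $M_B\simeq1.249\,M_\odot$.
\par
Eq.~\eqref{shapiro} now gives $\epsilon_B=2\,(1-r_{\rm S}/M_B)$, which equals
$(-4.1\pm5.6)\times10^{-3}$ with the mass~\eqref{M1} and
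$(-3.5\pm5.4)\times10^{-3}$ with the mass~\eqref{M2}, on adding errors in
quadrature.
Under either assumption about A, Eq.~\eqref{limit} leads to
\be
\epsilon_B<9\times10^{-3}\ .
\label{epsB}
\ee
\par
The only further information needed about B is an upper limit on its radius.
By Eq.~\eqref{match}, radii computed in GR from nuclear physics apply without
change.
Chiral effective field theory, causality and the heaviest pulsars give
$9.7$--$13.9\,$km at $1.4\,M_\odot$~\cite{Hebeler}, and the upper end varies
little between that mass and $M_B$.
We adopt $R_B\le14\,$km, so that the mean density of B is
$\bar\rho_B\ge2.16\times10^{14}\,{\rm g/cm^3}$.
The lower bound in Eq.~\eqref{eps} gives $\sigma\ge\bar\rho_B/(2\epsilon_B)$,
that is $\sigma>1.2\times10^{16}\,{\rm g/cm^3}$, or
\be
\sigma>5\times10^{10}\ {\rm MeV}^4\ .
\label{sigma}
\ee
\par
Finally, the tension is the same for all stars.
Eliminating it between the lower bound for B and the upper bound for the Sun,
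and using Eqs.~\eqref{sun} and~\eqref{epsB}, we find
\be
\epsilon_\odot\le\frac{\rho_{*\odot}}{\bar\rho_B}\,\epsilon_B
<6.7\times10^{-15}\ .
\label{transfer}
\ee
Since $\beta<2\,{\cal C}\,\epsilon$, the deformation of the Sun obeys
\be
0<\beta<3\times10^{-20}\ ,
\label{beta}
\ee
and $\ell_\odot<2\times10^{-11}\,$m.
\par
These orders of magnitude are insensitive to the inputs.
Another limit on the radius multiplies the bound~\eqref{beta}, and divides the
bound~\eqref{sigma}, by $(R_B/14\,{\rm km})^3$.
Ref.~\cite{Hu} excluded six anomalous epochs from its fit, but the earlier
measurement $r_{\rm S}=6.162(21)\,\mu$s~\cite{K21} gives $\epsilon_B<0.012$,
which weakens the bounds by a factor of only $4/3$.
Even a common bias of 1\% in both masses~\eqref{M1} and~\eqref{M2} would weaken
them by less than a factor of three.

\section{Concluding Remarks}
The exterior deformation of an MGD star is fixed by its interior through the
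sum rule~\eqref{sum}, and lies within the bounds~\eqref{main}.
These results are exact within the effective 4D equations.
The numerical limits~\eqref{sigma} and~\eqref{beta} also depend on the timing
data and on the modelling of the binary described above.
They improve the values reported in Ref.~\cite{COR} by factors of $10^4$ and
$10^9$, and both improve on what Cassini implies for the model by more than
nine orders of magnitude.
The anomalous precession of Mercury must be below $10^{-13}$ arcsec/century,
so a deviation found in any foreseeable classical test could not be attributed
to the MGD of the Sun.
Note also that $\ell$ is not a universal length.
Eq.~\eqref{main} gives $\ell_B>10^{12}\,\ell_\odot$, so a solar limit such as
$|\ell|\lesssim6\times10^{-4}\,$m~\cite{Meert} cannot be carried over to compact
stars.
\par
Limits on $\sigma$ depend on how the Weyl stresses are fixed.
Eq.~\eqref{sigma} is a hundred times stronger than the limit
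$5\times10^8\,{\rm MeV}^4$ from the existence of uniform neutron
stars~\cite{GM}.
Larger numbers than ours have been obtained under other prescriptions, but they
do not apply to MGD stars.
The limit $35.1\,{\rm GeV}^4$ from GW170817~\cite{GW} uses stars whose radii
depend on $\sigma$, as does the recent analysis of Ref.~\cite{SLM}, whereas MGD
radii do not.
Laboratory limits, of $10^8\,{\rm GeV}^4$ or more~\cite{GM,MK}, rest on the
correction to the Newtonian potential found for a regular, asymptotically
anti-de~Sitter bulk~\cite{GT}, and this correction is absent from
Eq.~\eqref{ext}.
The value $10^4\,{\rm GeV}^4$ quoted in Ref.~\cite{BDHL} for the metrics of
Ref.~\cite{CFM} comes from the Cassini datum, which the solution~\eqref{f}
satisfies already for $\sigma>11\,{\rm MeV}^4$.
If one nevertheless wishes to impose an external limit on the tension,
Eqs.~\eqref{eps} and~\eqref{sun} convert it into
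\be
\beta<\frac{1.5\times10^{-9}\ {\rm MeV}^4}{\sigma}
\ee
for the Sun.
For instance, $\sigma>35.1\,{\rm GeV}^4$ would give $\beta<5\times10^{-23}$.
\par
As in Ref.~\cite{COR}, we have treated stellar matter as a macroscopic fluid
and worked with the equations on the brane, and we make no claim that these
solutions extend to a regular bulk.
Within this setting, Eq.~\eqref{sharp} shows that knowledge of $M_B$ and of the
limit on $R_B$ alone cannot strengthen the bound on $\sigma$ by more than 5\%.
Further gains by this method must come from a better measurement of the Shapiro
range, or from more information on the structure of pulsar B.

\end{document}
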